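\documentclass[a4paper, oneside]{article}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{{\left\vert #1 \right\vert}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\cyl}{Cyl}

\begin{document}

\title{Blocking words on non-sofic beta-shifts\\ via forbidden configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kopra's theorem that every reversible cellular automaton (CA) on a non-sofic beta-shift $S_\beta$ has an almost equicontinuous direction. The method is to apply the local rule to configurations just outside $S_\beta$. Expansions of numbers slightly larger than $1$ give the direction, and a single lexicographic inequality preserved by the CA gives the blocking word. The first of these two steps already implies that $S_\beta$ is topologically direct prime.
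\end{abstract}

\noindent\textbf{Keywords:} cellular automata, beta-shifts, blocking words, direct topological factorizations

\section{Introduction}

Let $F$ be a reversible cellular automaton (CA) on a subshift $X$. In Sablik's theory of directional dynamics~\cite{Sab08} one asks whether some map $\sigma^p\circ F^q$ is almost equicontinuous, that is, whether some word stops the flow of information across a line of rational slope in space-time. Certain subshifts force this to happen for every $F$.

Infinite transitive sofic shifts never do so, by Theorem~4.13 of~\cite{KopGlider}. In contrast, Kopra proved in Theorem~4.3 of~\cite{Kop20} that all non-sofic beta-shifts do, and he deduced that they are topologically direct prime (see also the journal version~\cite{Kop21}). A later proof of direct primeness~\cite{Kop23} uses Fischer graphs and does not produce blocking words. The argument of~\cite{Kop20} has two stages. The first shows that $F$ preserves the expansion $d$ of $1$ up to a shift, by parsing a configuration into words of an infinite prefix code and pumping either up or down. The second obtains a candidate blocking word from the Morse--Hedlund theorem, takes the first time $t$ at which it fails to block, parses and edits the configuration at that time, and follows the result $t$ steps backwards.

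In this paper we derive both stages from one observation, Lemma~\ref{outside}: a reversible CA cannot repair a locally legal configuration that exceeds $d$. Applied to the expansion of $1+\varepsilon$ with $\varepsilon\to0$, it gives the first stage. Applied once more, it shows that an explicit open set is mapped into itself, which gives the second. No code, pumping or argument over several time steps is needed. We also show that direct primeness follows from the first stage alone.

The two-stage plan, the notion of a shiftless CA and the idea of exchanging two prefixes of $d$ that are followed by the same long word are all from~\cite{Kop20}. Extending an automorphism to locally legal configurations is a standard device. It is used for example in~\cite{CCKP26}, and the related behavior of minimal forbidden words under conjugacy is studied in~\cite{BMRS00,CKP23}. What we add is the limit argument of Proposition~\ref{shift}, the invariant set of Theorem~\ref{main}, and the shortcut to Theorem~\ref{prime}.

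\section{Preliminaries}

We fix our notation here and refer to~\cite{LM95} for background. Let $A$ be a finite alphabet and let $\N=\{0,1,2,\dots\}$. For $x$ in $A^\Z$ or $A^\N$ we write $x[i,j]=x[i]\cdots x[j]$, and we call $x[i,\infty]=x[i]x[i+1]\cdots$ a \emph{tail} of $x$. Tails are regarded as elements of $A^\N$. If $x\in A^\Z$ and $z\in A^\N$, then $x[-\infty,j-1]z$ is the configuration obtained from $x$ by replacing the tail $x[j,\infty]$ by $z$. A dot in a configuration precedes coordinate $0$.

The shift is given by $\sigma(x)[i]=x[i+1]$. A \emph{subshift} is a nonempty closed set $X\subseteq A^\Z$ with $\sigma(X)=X$. The set of words occurring in its points is $L(X)$, and $\cyl_X(w,0)$ is the set of its points in which $w$ occurs at position $0$. It is \emph{transitive} if for any $u,v\in L(X)$ some word $uwv$ is in $L(X)$.

By the Curtis--Hedlund--Lyndon theorem~\cite{Hed69}, a continuous shift-commuting map $F$ between subshifts has the form $F(x)[i]=f(x[i-r,i+r])$ for some \emph{radius} $r$ and \emph{local rule} $f$. Such a map from $X$ to itself is a \emph{cellular automaton}. The bijective, or \emph{reversible}, CA form the group $\aut(X)$.

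\begin{definition}
Let $F$ be a CA of radius $r$ on $X$. A word $w\in L(X)$ is \emph{blocking} for $F$ if there is an interval $[i,j]\subseteq[0,\abs{w}-1]$ of at least $r+1$ coordinates such that, for each $t\in\N$, the word $F^t(x)[i,j]$ is the same for all $x\in\cyl_X(w,0)$.
\end{definition}

A CA is \emph{almost equicontinuous} if its equicontinuity points form a residual set. As in~\cite{Kop20}, we use this notion only through the following standard criterion.

\begin{proposition}[\cite{Sab08}, Proposition~2.1]\label{block}
On a transitive subshift, the almost equicontinuous CA are exactly those with a blocking word.
\end{proposition}

\begin{definition}
A fraction $p/q$ in lowest terms, with $q>0$, is an \emph{almost equicontinuous direction} of $F$ when $\sigma^p\circ F^q$ is almost equicontinuous.
\end{definition}

\section{Beta-shifts}

The material of this section is classical~\cite{Par60,Bla89}. Fix $\beta>1$, let $A=\{0,\dots,\lfloor\beta\rfloor\}$, and order $A^\N$ lexicographically. Let $J=[0,(\lfloor\beta\rfloor+1)/\beta)$, and note that $J$ extends to the right of $1$.

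\begin{definition}
Let $T(\xi)=\beta\xi-\lfloor\beta\xi\rfloor$. The \emph{expansion} of $\xi\in J$ is the sequence $d(\xi,\beta)\in A^\N$ with digits $d(\xi,\beta)[i]=\lfloor\beta T^i(\xi)\rfloor$. We abbreviate $d=d(1,\beta)$.
\end{definition}

The beta-shift $S_\beta$ is the subshift whose language consists of the subwords of expansions of numbers in $[0,1)$. It is sofic exactly when $d$ is eventually periodic. \emph{From now on $S_\beta$ is not sofic.} Thus the tails $d[i,\infty]$, $i\in\N$, are pairwise distinct, and Parry's description of the beta-shift reads
\[S_\beta=\{x\in A^\Z\mid x[i,\infty]\leq d\text{ for all }i\in\Z\}.\]
Call $z\in A^\N$ \emph{admissible} if all its tails are at most $d$. Since $d[0]\geq1$, an admissible sequence preceded by infinitely many zeros is a point of $S_\beta$. Hence the admissible sequences are precisely the tails of points of $S_\beta$.

\begin{lemma}\label{above}
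The sequence $d$ is admissible. If $\xi\in J$ and $\xi>1$, then $d(\xi,\beta)>d$ while $\sigma(d(\xi,\beta))$ is admissible. Moreover $d(\xi,\beta)\to d$ as $\xi\downarrow1$.
\end{lemma}
\begin{proof}
If $\xi<\eta$ share their first $i$ digits, then $T^i(\eta)-T^i(\xi)=\beta^i(\eta-\xi)$. So their expansions differ somewhere, and at the first difference $\eta$ has the larger digit. In particular, for $i\geq1$ the sequence $\sigma^i(d(\xi,\beta))$ is less than $d$, being the expansion of $T^i(\xi)<1$. Finally, $\lfloor\beta\xi\rfloor$ is constant and $T$ is affine and increasing on a right neighborhood of each point, so every digit is right-continuous in $\xi$.
\end{proof}

The set
\[D=\{x\in S_\beta\mid x[0,\infty]=d\}\]
is therefore nonempty. Its shifts $\sigma^k(D)$ are pairwise disjoint, because the tails of $d$ are distinct.

If $w\in L(S_\beta)$ and $z$ is admissible, then $w0^jz$ is admissible for large $j$. Indeed, each suffix $v$ of $w$ satisfies $v0^\infty\leq d$, and the inequality is strict because $d$ does not end in zeros. It follows that $S_\beta$ is transitive and, taking $z=d$, that $\bigcup_{k\in\Z}\sigma^k(D)$ is dense in $S_\beta$.

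\section{Reversible CA on beta-shifts}

In this section we prove Kopra's theorem. Given $F\in\aut(S_\beta)$, let $r\geq1$ be a radius of both $F$ and $F^{-1}$. We define their local rules arbitrarily on the words of $A^{2r+1}$ outside $L(S_\beta)$. This extends $F$ and $F^{-1}$ to CA on all of $A^\Z$, which we denote by $F$ and $G$.

We begin by showing that if an illegal configuration is glued from two legal pieces with a long overlap, then its image is illegal too.

\begin{lemma}\label{outside}
Let $x\in S_\beta$ and $j\in\N$, let $z$ be an admissible sequence with the same first $4r$ letters as $x[j,\infty]$, and let $y=x[-\infty,j-1]z$. If $y[0,\infty]>d$, then $F(y)[k,\infty]>d$ for some $k$ with $-r\leq k<j+r$.
\end{lemma}
\begin{proof}
If a configuration has an admissible tail at $i$, then it agrees from $i$ onwards with a point of $S_\beta$, so its images under $F$ and $G$ have admissible tails at $i+r$. In particular $F(y)[j+r,\infty]$ is admissible. Every subword of $y$ of length $4r+1$ occurs in $x$ or in $z$, hence lies in $L(S_\beta)$, and so $G(F(y))=y$. Since $y[0,\infty]$ is not admissible, neither is $F(y)[-r,\infty]$.
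\end{proof}

The next proposition identifies the direction. It is the reversible case of Proposition~4.1 of~\cite{Kop20}. That result also covers surjective CA, which the main theorem does not require.

\begin{proposition}\label{shift}
For every $F\in\aut(S_\beta)$ there is a unique $k\in\Z$ such that $\sigma^k(F(D))=D$.
\end{proposition}
\begin{proof}
Let $x\in D$, and put $y_\xi=x[-\infty,-1]\,d(\xi,\beta)$. By Lemma~\ref{above}, $y_\xi\to x$ as $\xi\downarrow1$, and Lemma~\ref{outside} applies with $j=1$ once $\xi>1$ is close to $1$. Hence there is a $k\in[-r,r]$ such that $F(y_\xi)[k,\infty]>d$ along a sequence $\xi\downarrow1$. In the limit $F(x)[k,\infty]\geq d$, and equality holds because $F(x)\in S_\beta$.

The tail $d[r-k,\infty]=F(x)[r,\infty]$ is computed from $x[0,\infty]=d$ alone, so $k$ does not depend on $x$. Thus $\sigma^k(F(D))\subseteq D$, and likewise $\sigma^l(F^{-1}(D))\subseteq D$ for some $l$. Together these give $\sigma^{k+l}(D)\subseteq D$. As the shifts of $D$ are disjoint, $l=-k$, the inclusions are equalities, and $k$ is unique.
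\end{proof}

We call $F$ \emph{shiftless} if $F(D)=D$. By the proposition this is equivalent to $F^{-1}(D)\subseteq D$, which is the definition in~\cite{Kop20}.

\begin{theorem}[Kopra]\label{main}
Let $S_\beta$ be non-sofic. Every shiftless $F\in\aut(S_\beta)$ has a prefix of $d$ as a blocking word. Consequently every $F\in\aut(S_\beta)$ has an almost equicontinuous direction, namely the integer $k$ of Proposition~\ref{shift}.
\end{theorem}
\begin{proof}
Let $F$ be shiftless. A non-admissible sequence has a prefix outside $L(S_\beta)$, and $A^r$ is finite. So there is an $N>r$ such that, for all $v\in A^r$, the sequence $vd$ is admissible whenever $v\,d[0,N-1]\in L(S_\beta)$. The tails of $d$ are distinct, so the pigeonhole principle gives $m,n\geq N$ such that $d[n,\infty]<d[m,\infty]$ and these two tails begin with the same word $u$ of length $4r$. We claim that $F$ maps the set
\[U=\{x\in S_\beta\mid x[0,m-1]=d[0,m-1]\text{ and }x[m,\infty]>d[n,\infty]\}\]
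into itself.

Let $x\in U$ and $z=x[m,\infty]$. Then $d[n,\infty]<z\leq d[m,\infty]$, so $z$ begins with $u$. By the choice of $N$, the configuration $e=\cdots000\,x[-r,-1].d$ is in $D$, and hence so is $F(e)$. For $j\in\{m,n\}$ put $y_j=e[-\infty,j-1]z$. This agrees with $e$ to the left of $j+4r$, so $F(y_j)$ agrees with $F(e)$ to the left of $j+3r$. Therefore
\[F(y_m)=F(e)[-\infty,m-1]\,z'\qquad\text{and}\qquad F(y_n)=F(e)[-\infty,n-1]\,z'\]
with the \emph{same} sequence $z'$: in both cases its first $r$ letters are those of $u$, and the others are computed from $z$ alone.

Since $y_m[-r,\infty]=x[-r,\infty]$, the first equation gives $F(x)[0,\infty]=d[0,m-1]z'$. Since $y_n[0,\infty]=d[0,n-1]z>d$, Lemma~\ref{outside} gives an $i<n+r$ with
\[F(y_n)[i,\infty]>d\geq F(e)[i,\infty].\]
So $F(y_n)$ has the larger letter at the leftmost coordinate where it differs from $F(e)$, this coordinate being at least $n+3r$. By the second equation, $z'>d[n,\infty]$. Hence $F(x)\in U$, as claimed.

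The set $U$ contains $\cyl_{S_\beta}(w,0)$, where $w=d[0,m+\ell]$ and $\ell$ is the least index with $d[m+\ell]\neq d[n+\ell]$. For $x$ in this cylinder we get $F^t(x)[0,m-1]=d[0,m-1]$ for all $t\in\N$. As $m\geq r+1$, the word $w$ is blocking.

For arbitrary $F\in\aut(S_\beta)$, the CA $\sigma^k\circ F$ is shiftless. It thus has a blocking word, and it is almost equicontinuous by Proposition~\ref{block}.
\end{proof}

The set $U$ was constructed from $\beta$ and $r$ only. It is therefore invariant under the whole group generated by the shiftless CA that have radius $r$ together with their inverses.

\section{Direct primeness of beta-shifts}

A subshift is \emph{topologically direct prime}~\cite{Mey17} if, whenever it is conjugate to a product $X_1\times X_2$ of subshifts, one of the $X_i$ is a single point. In~\cite{Kop20} this property of $S_\beta$ is obtained by applying Theorem~\ref{main} to a CA that shifts the two factors at different speeds. With a CA of the same kind, Proposition~\ref{shift} is enough.

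\begin{theorem}[Kopra]\label{prime}
Every non-sofic beta-shift is topologically direct prime.
\end{theorem}
\begin{proof}
Let $(\phi_1,\phi_2):S_\beta\to X_1\times X_2$ be a conjugacy. Proposition~\ref{shift}, applied to the CA corresponding to $\sigma\times\id$, gives a $k$ such that $\sigma^{k+1}\times\sigma^k$ maps the image of $D$ onto itself. At least one of the two exponents is nonzero, so for some $i$ the set $E=\phi_i(D)$ satisfies $\sigma^s(E)=E$ with $s\neq0$.

If $R$ is a radius of $\phi_i$, then all points of $E$ agree from coordinate $R$ onwards. By invariance under $\sigma^s$ and $\sigma^{-s}$ they agree everywhere, so $E$ consists of one periodic point. The shifts of $D$ have dense union, so $X_i$ is the finite orbit of this point. But $X_i$ contains the fixed point $\phi_i(0^\Z)$, and hence nothing else.
\end{proof}

\end{document}
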